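\documentclass[aps,pre,twocolumn,amsmath,amsfonts,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fh}{\widehat\varphi}

\begin{document}

\title{Exact close packing of multicomponent hard spheres in a mean-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the close packing density and the partial coordination numbers of
hard sphere mixtures with any number of components, in a mean-field model in large
dimension $d$. The derivation is rigorous and does not use replicas. For generic
compositions it gives the scaled density $2^d\varphi/d$, which grows as $\log d$,
with a vanishing error. The replica theory of Biazzo, Caltagirone, Parisi and
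Zamponi turns out to be exact in an explicit range of compositions. Outside this
range it overestimates the density, by a factor that can be arbitrarily large, and
we give the formula that replaces it. We also find the size distribution that packs best.
\end{abstract}

\maketitle

Grains of several sizes pack more densely than grains of one size. This fact has
long guided the design of concrete and ceramics~\cite{Fu}, and it raises two
questions for the theory of disordered matter. How does the density of an amorphous
packing depend on its composition? How are the contacts shared among the species?
Geometrical models can describe the density well, but they take its monodisperse
value as an input~\cite{Br}.

Biazzo, Caltagirone, Parisi and Zamponi~\cite{BCPZ} addressed both questions by
statistical mechanics. Following~\cite{PZ}, they treated a jammed packing as a glass
at infinite pressure. Their replica computation gives the density and the partial
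coordination numbers of binary mixtures, in good agreement with three-dimensional data.
It assumes one step of replica symmetry breaking (1RSB) and small Gaussian cages.
It also assumes that all species jam together, which fails when the small spheres
fit in the voids left by the large ones~\cite{note,PSG}.

Much of the later work concerns large dimension $d$, where mean-field theory is
expected to be exact. The 1RSB solution is unstable at infinite
pressure~\cite{KPUZ,CKPUZ}, although for the densest glass, called glass close
packing (GCP), the unstable region shrinks as $d$ grows~\cite{KPUZ,Ik}.
The result closest to ours is due to Ikeda, Miyazaki, Yoshino and Ikeda~\cite{IMYI}.
With a two-step ansatz they obtained the ideal glass transition of binary mixtures at
leading order in $d$, and found that the large spheres can freeze alone if the volume
ratio exceeds 4. Continuous polydispersity has been studied at the dynamical
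transition~\cite{KI}, and particle hopping has been included for one component~\cite{IZ}.

All these results rest on a replica ansatz. On the rigorous side, a random
construction reaches half of the predicted monodisperse GCP density
$2^{-d}d\log d$~\cite{CJMS}, while lattices exceed it~\cite{Kl}.
A theorem identifying GCP with a maximal density therefore requires a model
in which order is excluded.

In this paper we prove such a theorem, for any number of species.
We obtain the density including its constant term, the set of species that
limit it, and their contact numbers in every stable packing close to that density.
To our knowledge the density had not been established rigorously to this
accuracy even for one component.

{\it Theory} -
Species $\mu=1,\dots,n$ has number fraction $x_\mu>0$ and diameter
$D_\mu=v_\mu^{1/d}$. The $x_\mu$ and the relative volumes $v_1>\dots>v_n>0$ are
kept fixed as $d$ grows. Let $D_{\mu\nu}=(D_\mu+D_\nu)/2$, let $\kappa_d$ be the
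volume of the unit ball, and let $\langle v\rangle=\sum_\mu x_\mu v_\mu$.
At number density $\rho$ the packing fraction is
$\varphi=2^{-d}\kappa_d\rho\langle v\rangle$, and we set $\fh=2^d\varphi/d$.

Order is excluded by random shifts, as in the model of Mari and Kurchan~\cite{MK}.
There the shifts are attached to pairs of particles. This makes the particles
distinguishable and adds a divergent term to the entropy per particle, so that GCP
is lost. We attach the shifts to regions of space instead.
A cubic torus of volume $V$ is cut into cubic cells of side $\ell$, with
\beq\label{ell}
1/d\le \ell\le 1/(2\sqrt d)\ .
\eeq
For large $d$ a cell can contain at most one center.
Each pair of cells $c,c'$ receives an independent shift $s_{cc'}=-s_{c'c}$, uniform
on the torus. A {\it packing} assigns the spheres to distinct cells $c(i)$, and to
positions $y_i$ in these closed cells, so that
\beq
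|y_i-y_j+s_{c(i)c(j)}|\ge D_{ij}\quad\text{for all }i\ne j\ .
\eeq
Here and below a particle index stands for the species of that particle.
Up to corrections of order $\rho\ell^d$, which is exponentially small in $d$, the
annealed entropy is the ideal gas term plus the second virial term.
This is the entropy from which replica theory starts in large $d$.
Our results do not depend on the choice of $\ell$ in (\ref{ell}).

To define contacts we let the spheres settle under a weak random load.
Each cell carries an independent standard Gaussian vector $\theta_c$.
A packing is {\it stable} if it is a strict local minimum of
$\sum_i\theta_{c(i)}\cdot y_i$ among packings with the same cells.
Almost surely, any assignment of cells that admits a packing admits a stable one.

The proof, given in the Appendix, has two parts. First we count stable packings.
Their mean number is controlled by the volume of a convex body: the set of loads
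that bounded pair forces can balance. Urysohn's inequality bounds this volume in
any dimension, and the bound reproduces the Gaussian small cage formula of~\cite{BCPZ}.
We show that the bound is sharp for large $d$. Second, we show that packings exist
when the count is exponentially large for the most constrained sub-mixture.
This part follows the strategy of Frieze for independent sets~\cite{Fr}, a second
moment estimate followed by concentration. A minimum over sub-populations is also
known to govern cliques in inhomogeneous random graphs~\cite{DHM}.

{\it Results for multicomponent mixtures} -
Define
\beq\label{Phi}
\Phi=\langle v\rangle\min_{1\le k\le n}
\frac{\sum_{\mu\le k}x_\mu}{\big(\sum_{\mu\le k}x_\mu\sqrt{v_\mu}\big)^2}\ .
\eeq
The mixture is {\it generic} if the minimum is attained at a single $k$.
We then call the species $\mu\le k$ {\it jammed} and the others {\it loose}, and we set
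\beq
p_\mu=\frac{x_\mu}{\sum_{\nu\le k}x_\nu}\ ,\qquad
\sigma_\mu=\frac{\sqrt{v_\mu}}{\sum_{\nu\le k}p_\nu\sqrt{v_\nu}}\ .
\eeq
One has $\sigma_\mu>1/2$ for jammed species and $\sigma_\mu<1/2$ for loose ones.
With $a_{\mu\nu}=(a_\mu+a_\nu)/2$, the equations
\beq\label{cage}
\sum_{\nu\le k}p_\nu\sigma_\mu\sigma_\nu\frac{a_\mu}{\sqrt{a_{\mu\nu}}}=1\ ,
\qquad \mu\le k\ ,
\eeq
have a unique positive solution. In terms of it, let
\begin{align}
t_*&=\log d+2\log\log d+\log\frac{\pi e^2}{4}-\sum_{\mu\le k}p_\mu\log a_\mu\ ,
\label{tstar}\\
z_{\mu\nu}&=2d\,p_\nu\sigma_\mu\sigma_\nu\sqrt{a_{\mu\nu}}\ .\label{z}
\end{align}
Fix a generic mixture and $0<\epsilon\le1$. For all sufficiently large $d$, the
following two statements hold with probability tending to one as $V\to\infty$.

{\bf Theorem 1.} {\it There is a packing at $\fh=\Phi\,(t_*-\epsilon)$, and there is
none at $\fh=\Phi\,(t_*+\epsilon)$.}

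{\bf Theorem 2.} {\it At $\fh=\Phi\,(t_*-\epsilon)$, keep only the $N$ spheres of the
jammed species. Let $z_{i\nu}$ be the number of spheres of species $\nu$ that touch
sphere $i$, whose species is $\mu(i)$. Every stable packing of these spheres satisfies}
\beq\label{thm2}
\frac1N\sum_{i=1}^N\sum_{\nu\le k}|z_{i\nu}-z_{\mu(i)\nu}|\le3\sqrt\epsilon\,d\ .
\eeq

Thus close packing occurs at $\fh=\Phi t_*+o(1)$. The leading term $\Phi\log d$ is
correct for non-generic mixtures too. Near close packing, Eq.~(\ref{z}) gives the
contact numbers of almost every individual sphere, and not only their averages.
Equation~(\ref{cage}) is a sum rule for each species,
\beq\label{sumrule}
\sum_{\nu\le k}z_{\mu\nu}\frac{a_\mu}{a_\mu+a_\nu}=d\ ,
\eeq
whose average over $\mu$ is the isostatic condition $z=2d$.

The loose species need not touch anything. The number density at close packing does
not change if their volumes are slightly increased. Applying Theorem~1 to the enlarged
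spheres and shrinking them back, we get packings at $\fh=\Phi\,(t_*-\epsilon)$ in which
all gaps around all loose spheres exceed $c/d$, with $c>0$ independent of $\epsilon$ and $d$.

Finally, one can optimize over the size distribution.

{\bf Theorem 3.} {\it The supremum of $\Phi$ over all mixtures with $v_1/v_n\le R$ is}
\beq\label{opt}
\Phi_{\max}=\begin{cases}
(1+\sqrt R)^2/(4\sqrt R)\ , & 1\le R\le9\ ,\\
2-2/\sqrt R\ , & 9\le R\le16\ ,\\
\frac32+\frac14\log(R/16)\ , & R\ge16\ .
\end{cases}
\eeq

For $R\le16$ a binary mixture is optimal. For $R>16$ the optimum is a limit of mixtures
with many species. It contains the largest spheres, the smallest spheres, and a
continuous band $4v_n\le v\le v_1/4$, in the volume proportions
$1:\frac12:\frac14\log(R/16)$. Within the band, volume is spread uniformly in $\log v$.

{\it Comparison with replica theory} -
For $k=n=2$, eliminating the common scale from (\ref{cage}) gives
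\beq
xR-\sqrt\delta+(1-x\delta)\sqrt{2R/(1+\delta)}=0\ ,
\eeq
where $\delta=a_2/a_1$, $x=x_1/x_2$ and $R=v_1/v_2$.
This is the large $d$ form of the equation for the cage ratio in~\cite{BCPZ}.
Likewise (\ref{tstar}) and (\ref{z}) are the large $d$ forms of the GCP density and of
the coordination numbers found there. These predictions are therefore exact in our
model when $k=n$. Neither further symmetry breaking nor hopping alters them at this accuracy.

For $k<n$ the 1RSB density is wrong at leading order, because it keeps only the last
term in the minimum (\ref{Phi}). For instance, it predicts that the best binary mixture
has $\Phi=(1+\sqrt R)^2/(4\sqrt R)$ for every $R$. By (\ref{opt}), the true gain grows
only as $\log R$, and for two species (\ref{Phi}) gives $\Phi\le2$.

If $\eta$ is the volume fraction of the small component of a binary mixture, then
\beq
\Phi=\min\left\{\frac1{1-\eta},\ \frac{1-\eta+\eta R}{(1-\eta+\eta\sqrt R)^2}\right\}.
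\eeq
For $R>4$ the branches cross at $\eta_c=(\sqrt R-2)/(2\sqrt R-2)$. This curve is the
leading order glass transition line predicted in~\cite{IMYI}. By (\ref{sumrule}),
$z_{11}$ drops discontinuously from $2d$ as $\eta$ crosses $\eta_c$. An abrupt entry of
the small spheres into the contact network is also seen in three-dimensional
simulations~\cite{PSG}.

The threshold $\sigma_\mu=1/2$ has a simple reading. A sphere of species $\mu$ placed
at random overlaps about $\sigma_\mu d\log d$ jammed spheres on average, while the choice
of its cage carries an entropy $\frac12d\log d$. The same balance fixes the hopping
threshold of~\cite{IZ}.

{\it Conclusions} -
We have solved the close packing problem for mean-field mixtures in large dimension.
The solution proves the theory of~\cite{BCPZ} at GCP where all species jam, corrects it
elsewhere, and yields the optimal size distribution.
Its limits should be kept in mind. That the random shift model describes Euclidean
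glasses in large $d$ remains a physical assumption, and we make no new quantitative
claim for $d=3$. The theorems concern the densest packings, which fast compressions are
not expected to reach. The constant term of the density at non-generic compositions is
left open.

\begin{widetext}

\section*{\large Appendix}

\section{The variational problems}

\subsection*{Jammed species}

Minimize the ratio in (\ref{Phi}) over all nonempty sets of species, and let $J$ be a
minimizer. Define $p_\mu$ and $\sigma_\mu$ with $J$ in place of $\{1,\dots,k\}$.
On the box $0\le q_\mu\le p_\mu$, $\mu=1,\dots,n$, consider
\beq\label{f}
f(q)=\sum_\mu q_\mu-\Big(\sum_\mu\sigma_\mu q_\mu\Big)^2\ .
\eeq
Minimality of $J$ says that $f\ge0$ at all vertices. Since $f$ is concave, $f\ge0$ on the box.
It vanishes at the vertex $p^J$, equal to $p$ on $J$ and to zero elsewhere.
Along each edge leaving $p^J$ it is strictly concave, so its inward derivative there is
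strictly positive. As $\partial_\mu f(p^J)=1-2\sigma_\mu$, there is $0<\gamma<1/2$ such that
\beq\label{margin}
\sigma_\mu\ge\tfrac12+\gamma\quad(\mu\in J)\ ,\qquad
\sigma_\mu\le\tfrac12-\gamma\quad(\mu\notin J)\ .
\eeq
Hence every minimizer has the form $\{1,\dots,k\}$.

For a generic mixture the only vertices where $f$ vanishes are $0$ and $p^J$.
By concavity any other zero would lie on the segment joining them, where $f(sp^J)=s(1-s)$.
So there is no other zero. Also $f(q)\ge|q|_1/2$ near $0$. By compactness, for each
$\zeta>0$ there is $c>0$ such that
\beq\label{fgap}
f(q)\ge c\,|q|_1\qquad\text{if }|q-p^J|_1\ge\zeta\ .
\eeq

\subsection*{Cage parameters}

Equations (\ref{cage}) are the stationarity conditions of
$\sum_{\mu,\nu\le k}p_\mu p_\nu\sigma_\mu\sigma_\nu\sqrt{a_{\mu\nu}}
-\frac12\sum_{\mu\le k}p_\mu\log a_\mu$.
Each $\sqrt{a_{\mu\nu}}$ is positive and convex in the variables $\log a_\mu$.
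The diagonal terms together with the logarithms are strictly convex and tend to $+\infty$
at infinity. So there is exactly one solution. Multiplying (\ref{cage}) by $p_\mu$ and
summing gives
\beq\label{iso}
\sum_{\mu,\nu\le k}p_\mu p_\nu\sigma_\mu\sigma_\nu\sqrt{a_{\mu\nu}}=1\ .
\eeq

\subsection*{Optimal size distribution}

We prove Theorem~3. Take $v_n=1$, and multiply all the $x_\mu$ by the minimum in (\ref{Phi}).
Join the points $(\sum_{\mu\le j}x_\mu,\sum_{\mu\le j}x_\mu\sqrt{v_\mu})$, $j=0,\dots,n$,
by segments. This gives a concave function $Y(s)\le\sqrt s$ with slopes in $[1,\sqrt R]$, and
$\Phi=\int Y'^2ds$. Prolong its last segment up to the last intersection with $\sqrt s$.
This happens at some $s=b^2$ with $\max(1/2,R^{-1/2})\le b\le1$, and the integral can only increase.
On $[0,b^2]$,
\[
Y(s)\le Y_b(s)=\min\{\sqrt R\,s,\ \sqrt s,\ s+b-b^2\}\ ,
\]
with equality at both ends. Both functions are concave, so
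$\int(Y_b'^2-Y'^2)ds=-\int(Y_b-Y)\,d(Y_b'+Y')\ge0$. A direct integration gives
\beq
\int Y_b'^2ds=\begin{cases}
(1+\sqrt R)\,b-\sqrt R\,b^2\ , & b\ge1-R^{-1/2}\ ,\\
2b+\frac12\log[\sqrt R\,(1-b)]\ , & b\le1-R^{-1/2}\ .
\end{cases}
\eeq
The maximum is at $b=(1+R^{-1/2})/2$ for $R\le9$, at $b=1-R^{-1/2}$ for $9\le R\le16$, and at
$b=3/4$ for $R\ge16$. Its value is (\ref{opt}). Polygons inscribed in $Y_b$ define mixtures that
approach this value, and the slopes of $Y_b$ give the composition described in the main text.

\section{Counting packings}

From now on $V\to\infty$ first and $d\to\infty$ afterwards. The symbol $o(\cdot)$ refers to this
limit and is uniform in $\ell$. Positive constants $c,C$ do not depend on $d$ or $V$, and $C_d$ does
not depend on $V$. We ignore the rounding of particle numbers.
Let $\JJ$ be the set of the $N$ spheres of jammed species, and put
\[
t=\fh/\Phi=t_*+O(1)\ ,\qquad L=\log d\ ,\qquad H=\tfrac12dL\ ,\qquad \Sigma=\tfrac12d\,(t_*-t)\ .
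\]
Since $D_{\mu\nu}^d=\sqrt{v_\mu v_\nu}\,[1+O(1/d)]$, we have
\beq\label{eij}
e_{ij}\equiv\frac{\kappa_dD_{ij}^d}{V}=\frac{d\,t}N\,\sigma_i\sigma_j\,[1+O(1/d)]\ ,\qquad
E\equiv\sum_{i<j\in\JJ}e_{ij}=\tfrac12Nd\,t+o(dN)\ .
\eeq
Stirling's formula, $\kappa_d=(2\pi e/d)^{d/2}e^{o(d)}$, and (\ref{tstar}) give
\beq\label{Sigma}
\kappa_d^N\,e^{-E}\prod_{i\in\JJ}\Big(d\,t\sqrt{e/(8a_i)}\Big)^d=e^{N\Sigma+o(dN)}\ .
\eeq

We measure positions from the cell centers and absorb the centers in the shifts.
A shift then matters only if it lies in the ball of radius 2, which has probability $p=O(1/V)$.
It is convenient to replace each shift by a Poisson process of shifts in $\mathbb R^d$, of intensity
$ds/V$, all of whose points impose a constraint. For one pair of cells, the likelihood ratio of the
original model to the Poisson model in that ball is at most $1$ if the ball is empty, and is $e^p$ if
it contains one shift. The mean number of nonempty balls is $O(V)$, so the total ratio is bounded in
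probability. Events whose probability vanishes in the Poisson model therefore have vanishing
probability in the original one. We work in the Poisson model.

\subsection*{Number of stable packings}

We use two classical facts. Write $\psi_Z(g)=\max_{F\in Z}F\cdot g$ for the support function of a convex
body $Z\subset\mathbb R^m$. First, if $\nu$ is a finite even measure with bounded support and
$\psi_Z(g)=\frac12\int|b\cdot g|\,\nu(db)$, then~\cite{Vi,Sc}
\beq\label{zonoid}
\vol(Z)=\frac1{m!}\int|\det(b_1,\dots,b_m)|\,\nu(db_1)\cdots\nu(db_m)\ .
\eeq
Such bodies are called zonoids; their use for Poisson hyperplanes goes back to Matheron~\cite{SW}.
Second, for a standard Gaussian vector $g$, Urysohn's inequality~\cite{Sc} states that
$\vol(Z)\le\kappa_m(\EE\psi_Z(g)/\EE|g|)^m$. We have
$\kappa_m\le(2\pi e/m)^{m/2}/\sqrt{\pi m}$ and $\EE|g|\ge m/\sqrt{m+1}$. So for any $W\ge\EE\psi_Z(g)$,
\beq\label{ury}
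\vol(Z)\le(\sqrt{2\pi e}\,W/m)^m\le(2\pi/e)^{m/2}e^W\ .
\eeq

{\bf Lemma 1.} {\it Confine each of $N$ spheres to a cube of side $l$, and let the pairs in a set $G$
interact through independent Poisson shifts. Put $E_G=\sum_Ge_{ij}$. In any dimension $d\ge2$, for all
positive $\lambda_i$ and $\omega_{ij}$,}
\beq\label{count}
\EE\sum_{\rm stable}\ \prod_{{\rm contacts}\ ij}\omega_{ij}\le
\exp\Big[-E_G+\sum_G\omega_{ij}\frac{e_{ij}}{D_{ij}}\sqrt{\lambda_i^2+\lambda_j^2}\Big]
\prod_i\Big(1+\frac{l\,d}{2\sqrt e\,\lambda_i}\Big)^d\ .
\eeq
{\it For $\omega=1$ the right-hand side also bounds the probability that a packing exists.}

{\it Proof.} The last claim holds because almost every linear function has a unique minimizer on a
given compact set.

A contact $ij$ with unit vector $u$ has a normal $b\in\mathbb R^{dN}$, defined by $b\cdot g=u\cdot(g_i-g_j)$.
The normal of a wall is a coordinate vector, up to sign. By convexity of the distance, every small
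displacement $g$ with $b\cdot g\ge0$ for all active constraints is allowed. At a stable packing the
active normals therefore span $\mathbb R^{dN}$, since otherwise two opposite displacements would be
allowed. By Farkas' lemma their cone contains $\theta$. By Carath\'eodory's theorem, $\theta$ lies in the
cone of some basis of active normals. We count these bases.

Let $I$ be the set of coordinates not fixed by the walls of the basis, $P_I$ the projection on them,
and $m=|I|$. The basis contains $m$ contacts, with shifts $s=D_{ij}u-(y_i-y_j)$.
The map from $(P_Iy,u_1,\dots,u_m)$ to these shifts has Jacobian
$|\det(P_Ib_1,\dots,P_Ib_m)|\prod D_{ij}^{d-1}$. So each normal is integrated with the even measure
\[
\nu(db)=\sum_G\omega_{ij}D_{ij}^{d-1}\,du/V\ ,
\]
where $du$ is the surface measure of the unit sphere. Given these $m$ shifts, the others are again
Poisson (Mecke's formula~\cite{SW}). They cause no overlap with probability $e^{-E_G}$, and almost surely
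no further contact. Each contact normal can be reversed, and each wall can be exchanged with the opposite
one. Almost surely exactly one of these $2^{dN}$ sign choices has $\theta$ in its cone, as in Wendel's
argument~\cite{We}. After summing over the walls, the cone condition thus gives a factor $2^{-m}$.
By (\ref{zonoid}) the left-hand side of (\ref{count}) is at most
\[
e^{-E_G}\sum_I(l/2)^{|I|}\,\vol(P_IZ)\ ,
\]
where $Z$ is the zonoid of $\nu$. Let $\Gamma$ multiply the coordinates of sphere $i$ by
$\sqrt{2\pi}\,\lambda_i/d$. By Jensen's inequality,
\[
\EE\psi_Z(\Gamma P_Ig)\le\EE\psi_Z(\Gamma g)
=\sum_G\omega_{ij}\frac{e_{ij}}{D_{ij}}\sqrt{\lambda_i^2+\lambda_j^2}\equiv W\ .
\]
Applying (\ref{ury}) to $\Gamma P_IZ$ gives $\vol(P_IZ)\le e^W\prod_Id/(\sqrt e\,\lambda_i)$.
The sum over $I$ gives (\ref{count}). $\square$

The 1 in the last factor of (\ref{count}) comes from the walls. Without it, the dependence on $\lambda$ is
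that of the small cage entropy of~\cite{BCPZ}, with contact values $g_{\mu\nu}=1$, in the limit of zero
replicas. The cage parameters $A_\mu$ of that paper are proportional to $\lambda_\mu^2$.

\subsection*{Upper bound and coordination numbers}

The spheres of $\JJ$ can be assigned to cells in at most
$\prod_{\mu\le k}(V/\ell^d)^{Np_\mu}/(Np_\mu)!=(\kappa_d/\ell^d)^Ne^{o(dN)}$ ways.
Apply Lemma~1 with $l=\ell$ and $\lambda_i=\sqrt{2a_i}/t$. Since $\ell d/\lambda_i\ge cL$, dropping the 1 costs a
factor $e^{o(dN)}$. Moreover
\[
m_{ij}\equiv\frac{e_{ij}}{D_{ij}}\sqrt{\lambda_i^2+\lambda_j^2}
=\frac{2d}N\sigma_i\sigma_j\sqrt{a_{ij}}\,[1+o(1)]\ .
\]
The sum of $m_{ij}$ over $j$ of species $\nu$ is $z_{\mu(i)\nu}+o(d)$, and $\sum_{i<j}m_{ij}=dN+o(dN)$ by (\ref{iso}).
Summing over assignments and using (\ref{Sigma}), we obtain, for bounded weights,
\beq\label{gen}
\EE\sum_{\rm stable}\ \prod_{\rm contacts}\omega_{ij}
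\le\exp\Big[N\Sigma+\sum_{i<j}m_{ij}(\omega_{ij}-1)+o(dN)\Big]\ .
\eeq
For $\omega=1$ and $t=t_*+\epsilon$ this is exponentially small. So $\JJ$ cannot be packed, which proves the
second half of Theorem~1.

Now take $t=t_*-\epsilon$. For signs $\tau_{i\nu}=\pm1$ and $0<\beta\le1/2$, choose
$\omega_{ij}=\exp[\beta(\tau_{i\mu(j)}+\tau_{j\mu(i)})]$. Since $e^s-1\le s+s^2$ for $|s|\le1$, Eq.~(\ref{gen}) gives
\[
\EE\sum_{\rm stable}\exp\Big[\beta\sum_{i,\nu}\tau_{i\nu}(z_{i\nu}-z_{\mu(i)\nu})\Big]
\le\exp\big[dN(\epsilon/2+4\beta^2+o(1))\big]\ .
\]
Sum over the $2^{kN}=e^{o(dN)}$ choices of signs and take $\beta=3\sqrt\epsilon/8$.
The mean number of stable packings that violate (\ref{thm2}) is then at most $\exp[dN(-\epsilon/16+o(1))]$.
This proves Theorem~2.

\subsection*{Packings in small boxes}

Put $\alpha=L^{-3/4}$ and $h=\alpha/d$. Let $P_0$ be the probability that $\JJ$ can be packed with each center in a
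prescribed cube of side $h$, the cubes lying in distinct cells. By translation invariance of the shifts, $P_0$ does
not depend on the location of the cubes. Lemma~1 with $\lambda_i=1/L$ gives
\beq\label{P0up}
P_0\le e^{-E+CdN\log L}\ .
\eeq

{\bf Lemma 2.} $P_0\ge(h^d/\kappa_d)^N\,e^{N\Sigma-o(dN)}$.

{\it Proof.} Measure $y_i$ from the center of its cube, fix $y_N=0$, and put $m=d(N-1)$ and $y_{ij}=y_i-y_j$.
Then $|y_{ij}|^2\le\alpha^2/d$. For a shift $s=|s|u$, the linear condition $|s|+u\cdot y_{ij}\ge D_{ij}$ excludes an
overlap. These conditions define a convex set. Count the sets of $m$ conditions that define a vertex of this set,
inside the cubes, with $\theta$ in the open cone of their normals. Such a vertex is the unique minimizer of
$\theta\cdot y$, and almost surely no further condition is active there. So the count is 0 or 1, and its mean is a
lower bound on $P_0$.

The mean is computed as in Lemma~1, with two changes. First, the number of violated conditions has mean
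\[
\widetilde E(y)=\sum_{i<j}e_{ij}\big\langle(1-u\cdot y_{ij}/D_{ij})^d\big\rangle_u
\le\sum_{i<j}e_{ij}\,e^{d|y_{ij}|^2/(2D_{ij}^2)}\le E\,e^{\alpha^2}=E+o(dN)\ .
\]
Here $\langle\cdot\rangle_u$ is the average on the unit sphere, and we used
$\langle e^{su_1}\rangle_u\le e^{s^2/(2d)}$ and $\alpha^2L\to0$.
Second, the Jacobian contains $\prod(D_{ij}-u\cdot y_{ij})^{d-1}$ in place of $\prod D_{ij}^{d-1}$.
Since $\widetilde E$ is even, we may average this product over $\pm y$. The average is at least the geometric mean
$\prod[D_{ij}^2-(u\cdot y_{ij})^2]^{(d-1)/2}\ge e^{-\alpha^2m}\prod D_{ij}^{d-1}$.
The remaining measure is even, so the cone condition again gives $2^{-m}$. Hence
\beq\label{P0low}
P_0\ge e^{-E-o(dN)}\,(h/2)^m\,\vol(Z')\ ,
\eeq
where $Z'$ is the projection of $Z$ (with $\omega=1$) on the first $N-1$ spheres.

We now bound this volume from below. Since $\langle|u_1|\rangle_u\sim\sqrt{2/(\pi d)}$, the body $Z$ lies between two
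dilates, by factors $1+o(1)$, of
\[
Z_0=\Big\{F:\ F_i=\sum_jf_{ij},\quad f_{ij}=-f_{ji},\quad|f_{ij}|\le\Lambda\sigma_i\sigma_j/N\Big\}\ ,
\qquad\Lambda=\frac{d^2t}{\sqrt{2\pi d}}\ .
\]
Take $\xi_1,\dots,\xi_{N-1}$ independent and uniform in the unit ball, and $\xi_N=0$.
Set $F_i=\Lambda\xi_i/\sqrt{2a_i}$ for $i<N$, and $F_N=-\sum_{i<N}F_i$. With $\vartheta=d^{-1/4}$, require that
{\it i)} the mean of $\xi_j$ over each species has norm at most $\vartheta$;
{\it ii)} for each $i$, at most $\vartheta N$ indices $j\ne i$ have $|\xi_i\cdot\xi_j|>\vartheta$;
{\it iii)} $|F_N|\le\vartheta\Lambda$.
Given $\xi_i$, Chebyshev's inequality gives $\PP(|\xi_i\cdot\xi_j|>\vartheta)\le\vartheta^2$.
So {\it i)} and {\it ii)} fail with probability exponentially small in $N$.
By the local central limit theorem, {\it iii)} has probability at least $N^{-d/2}/C_d$.
All three thus hold with probability $e^{-o(dN)}$.

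When they hold, put $f_{ij}=0$ if $|\xi_i\cdot\xi_j|>\vartheta$, and otherwise
\[
f_{ij}=\frac{\Lambda\sigma_i\sigma_j}N\,\frac{\sqrt{a_i}\,\xi_i-\sqrt{a_j}\,\xi_j}{\sqrt{a_i+a_j}}\ .
\]
Then $|f_{ij}|\le(1+\vartheta)\Lambda\sigma_i\sigma_j/N$. By Eq.~(\ref{cage}) and the three conditions, the residuals
$F_i'=F_i-\sum_jf_{ij}$ have norm at most $C\vartheta\Lambda$. They add up to zero, so they are balanced by the extra
forces $(F_i'-F_j')/N$. Therefore $F\in(1+C\vartheta)Z_0$, and
\[
\vol(Z')\ge e^{-o(dN)}\prod_{i<N}\kappa_d\big(\Lambda/\sqrt{2a_i}\big)^d
=e^{-o(dN)}\prod_{i\in\JJ}\Big(d\,t\sqrt{e/(2a_i)}\Big)^d\ .
\]
Together with (\ref{P0low}) and (\ref{Sigma}), this proves the lemma. $\square$

\section{Existence of packings}

\subsection*{A correlation inequality}

Positions $y$ and a set of interacting pairs determine a set $\mathcal F(y)$ of forbidden shifts, made of one open ball
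for each pair of cells involved. We call $y$ {\it valid} if $\mathcal F(y)$ contains no shift, and we write $|\mathcal F|$
for the mean number of shifts in $\mathcal F$. Consider two such families $\mathcal F(y)$ and $\mathcal F'(y')$, with $y$ and
$y'$ ranging over products of closed cubes. Let $B$ and $B'$ be the events that they have a valid member.

{\bf Lemma 3.} {\it The probability that there are valid $y,y'$ with $|\mathcal F(y)\cap\mathcal F'(y')|\le\chi$ is at most
$e^\chi\,\PP(B)\,\PP(B')$.}

{\it Proof.} We add weights to the splitting argument of van den Berg and Kesten~\cite{BK}.
Replace each forbidden set by the union of the dyadic cubes of a given generation that it contains.
This enlarges the event to be bounded. By compactness, the modified $B$ and $B'$ decrease to the original ones as the
cubes are refined. So it suffices to treat finitely many independent cubes, cube $z$ being empty with probability $q_z$.

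To {\it split} a cube means to let the second family read an independent copy of it.
Let $Y$ be the maximum over valid pairs $(y,y')$ of $\prod q_z$, the product running over the unsplit cubes in
$\mathcal F\cap\mathcal F'$. Put $Y=0$ if there is no valid pair. With no cube split, $Y\ge e^{-\chi}$ on our event.
With all cubes split, $\EE Y=\PP(B)\PP(B')$. We show that one splitting cannot decrease $\EE Y$.

Condition on the other cubes and write $q=q_z$. Ignoring $z$, let $Y_0,Y_1,Y_2$ be the best values among pairs for which $z$
belongs to none, exactly one, or both of the forbidden sets. Before splitting, the mean of $Y$ is
$(1-q)Y_0+q\max(Y_0,Y_1,qY_2)$. After splitting it is at least each of $Y_0$, $(1-q)Y_0+qY_1$ and $(1-q^2)Y_0+q^2Y_2$.
So it has not decreased. $\square$

\subsection*{Second moment}

Take $t=t_*-\epsilon/2$, so that $\Sigma=\epsilon d/4$. Divide the cells into $n$ equal classes and reserve one for each species.
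A {\it reference configuration} $r$ puts the labeled spheres in distinct cells of their classes, at distance at least $h/2$ from
the walls. Let $B_r$ be the event that $\JJ$ can be packed in the cubes of side $h$ centered at the $r_i$.
On $B_r$, place $\JJ$ at the lexicographically first such packing, and place each loose sphere at $r_i$.
Let $A_r\subset B_r$ be the event that the result is a packing of the whole mixture.

Shifts that involve a cell of a loose class are independent of the others. Hence $\PP(A_r)=P_0e^{-E'}$, where $E'$ is the sum of
$e_{ij}$ over pairs that contain a loose sphere. By the Cauchy--Schwarz inequality, a packing exists with probability at least
$1/\mathcal R$, where
\beq
\mathcal R=\Big\langle\frac{\PP(A_r\cap A_{r'})}{\PP(A_r)\,\PP(A_{r'})}\Big\rangle_{r,r'}
\eeq
and $r,r'$ are independent and uniform. We will prove that
\beq\label{goal}
\mathcal R\le C_d\,e^{2N/d^8}\ .
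\eeq

Fix $r$. If sphere $i$ of $r'$ is in a cell used by a sphere $\pi(i)$ of $r$, give it the {\it mark} $\delta_i=r_i'-r_{\pi(i)}$.
Otherwise it is unmarked. Given the other spheres, $\delta_i$ has density at most $2n\rho\,(1-h/\ell)^{-d}=e^{o(d)}/\kappa_d$.
So it falls in a given ball of radius $b$ with probability at most $b^de^{o(d)}$.

For positions $y,y'$ in the cubes around $r,r'$, let $w_i=y_i'-y_{\pi(i)}$. Then $|w_i-\delta_i|\le\alpha/\sqrt d$.
Let $\chi_{ij}$ be the contribution of the pair $ij$ to $|\mathcal F(y)\cap\mathcal F(y')|$.
It vanishes unless both spheres are marked. In that case it is $1/V$ times the volume common to two balls of radius $D_{ij}$ at
distance $|w_i-w_j|$. This lens lies in a ball of squared radius $D_{ij}^2-|w_i-w_j|^2/4$, and its volume is that of a ball minus a
central slab of width $|w_i-w_j|$. These two facts give
\beq\label{lens}
\chi_{ij}\le e_{ij}\,e^{-d|w_i-w_j|^2/9}\ ,\qquad
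\chi_{ij}\le e_{ij}\big(1-c_K\sqrt d\,|w_i-w_j|\big)\quad\text{if }\sqrt d\,|w_i-w_j|\le3K\ ,
\eeq
for any fixed $K$. Conditioning on the shifts between jammed classes, and then using Lemma~3, we get
\beq\label{pair}
\frac{\PP(A_r\cap A_{r'})}{\PP(A_r)\,\PP(A_{r'})}
\le\frac{\PP(B_r\cap B_{r'})}{P_0^2}\,\exp\Big[\sum_{\{i,j\}\not\subset\JJ}\bar\chi_{ij}\Big]
\le\exp\Big[\sum_{i<j}\bar\chi_{ij}\Big]\ ,
\eeq
where $\bar\chi_{ij}$ is the maximum of $\chi_{ij}$ over $y,y'$.

Let $U$ be the set of spheres whose mark has at least $N/d^{10}$ marks within distance $L/\sqrt d$.
By (\ref{eij}) and (\ref{lens}), the pairs not contained in $U$ contribute at most $CNH(d^{-10}+e^{-L^2/10})\le N/d^8$ to the last
exponent in (\ref{pair}). A maximal family of marks of $U$ at mutual distances above $2L/\sqrt d$ has at most $Cd^{10}$ members.
So the marks of $U$ lie in a union $\Omega$ of at most $Cd^{10}$ balls of radius $3L/\sqrt d$, centered on the grid
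$\mathcal N=d^{-2}\mathbb Z^d\cap[-1,1]^d$. There are at most $C_d$ such unions. For each of them, given the other spheres,
\beq\label{Omega}
\PP(\delta_i\in\Omega)\le e^{-H[1-o(1)]}\ .
\eeq

Fix a small constant $\zeta>0$, to be chosen in terms of the mixture only. We call $r'$ {\it close} to $r$ if
{\it a)} the symmetric difference of $U$ and $\JJ$ has at most $\zeta N$ elements, and
{\it b)} some ball of radius $1/\sqrt d$ contains the marks of all but $2\zeta N$ spheres of $\JJ$.

\subsection*{Distant configurations}

Let $Nq_\mu$ be the number of spheres of species $\mu$ in $U$. By (\ref{eij}),
$\sum_{i<j\in U}e_{ij}\le HN(\sum_\mu\sigma_\mu q_\mu)^2+o(H|U|)$.
By (\ref{pair}) and (\ref{Omega}), a given set $U$ therefore contributes to $\mathcal R$ at most
\beq\label{Ucontr}
C_d\exp\big[N/d^8-HNf(q)+o(H|U|)\big]\ ,
\eeq
with $f$ as in (\ref{f}). If {\it a)} fails, (\ref{fgap}) applies. The sum over all such $U$ is then at most
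$C_de^{N/d^8}(1+e^{-cH})^{CN}\le C_de^{2N/d^8}$.

Suppose that {\it a)} holds and {\it b)} fails. Then each mark of $U\cap\JJ$ is farther than $1/\sqrt d$ from at least $\zeta N$ other marks
of $U\cap\JJ$. By (\ref{lens}) this lowers the exponent in (\ref{Ucontr}) by $cHN$. Since $f\ge0$ and there are $2^{CN}$ sets $U$, the total
contribution tends to zero.

\subsection*{Close configurations}

We use the middle expression in (\ref{pair}). By {\it a)} and (\ref{margin}), a loose sphere $i\in U$ has
$\sum_{j\in U}e_{ij}\le2H\sigma_i[1+C\zeta+o(1)]\le(1-\gamma)H$ for small $\zeta$. The exponential factor is therefore at most
\[
e^{N/d^8}\sum_\Omega\ \prod_{i\notin\JJ}\exp\big[(1-\gamma)H\,\mathbf 1(\delta_i\in\Omega)\big]\ .
\]
By (\ref{Omega}), its average over the loose spheres is at most $C_de^{2N/d^8}$. The loose spheres are placed independently of $\JJ$.
It remains to prove that
\beq\label{close}
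\big\langle\mathbf 1(\text{{\it b)} holds})\ \PP(B_r\cap B_{r'})\big\rangle_{r'}\le P_0\,(h^d/\kappa_d)^N\,e^{o(dN)}\ .
\eeq
Indeed, by Lemma~2 the close configurations then contribute at most $e^{-N\Sigma+o(dN)}$ to $\mathcal R$, and (\ref{goal}) follows.

Under {\it b)} there is $\delta_0\in\mathcal N$ such that all but $2\zeta N$ spheres of $\JJ$ have marks within $2/\sqrt d$ of $\delta_0$.
Let the {\it core} $\CC\subset\JJ$ consist of the spheres with marks within $K/\sqrt d$ of $\delta_0$, and let $\St=\JJ\setminus\CC$.
There are $C_d2^N=e^{o(dN)}$ choices of $(\delta_0,\CC)$, so we may fix one.
Let $G$ be the set of pairs with one sphere in $\St$ and one in $\CC$. By (\ref{margin}) and (\ref{lens}), for $\zeta$ small and $K$ large,
\beq\label{G}
E_G\ge(1+3\gamma/2)H|\St|\ ,\qquad
\sum_G\bar\chi_{ij}\le CH|\St|\big(\zeta+e^{-(K-3)^2/9}\big)\le\gamma H|\St|/4\ .
\eeq

Let $Q$ be a fixed product of cubes of side $2h$, one for each cell used by $\JJ$ in $r'$.
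Let $T_Q$ be the event that there are a packing $y$ of $\JJ$ around $r$, and a point $y'\in Q$ valid for the pairs in $G$, with
$\sum_G\chi_{ij}\le\gamma H|\St|/4$. Lemma~1 with $\lambda_i=\sqrt\alpha$ shows that a valid $y'$ exists with probability at most
$\exp[-(1-2\sqrt\alpha)E_G+\sqrt\alpha\,dN]$. Lemma~3 and (\ref{G}) then give
\beq\label{stray}
\PP(T_Q)\le P_0\exp\big[-(1+\gamma)H|\St|+o(dN)\big]\ .
\eeq
In particular this bounds $\PP(B_r\cap B_{r'})$. Note that $h^d/\kappa_d=e^{-H[1+o(1)]}$, so
\beq\label{unit}
e^{-(1+\gamma/2)H|\St|}\le(h^d/\kappa_d)^{|\St|}\ .
\eeq
We split $B_r\cap B_{r'}$ according to whether some pair of packings $y,y'$ satisfies
\beq\label{spread}
\sum_{i,j\in\CC}\sqrt d\,|w_i-w_j|\ge N^2L^{-7/8}\ .
\eeq

{\it First case: some pair satisfies (\ref{spread}).} By (\ref{lens}) this pair has $\sum_{i<j\in\JJ}\chi_{ij}\le E-cdNL^{1/8}$.
By Lemma~3 and (\ref{P0up}), this case has probability at most $P_0e^{-cdNL^{1/8}}$, with a smaller $c$.
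Take the geometric mean of this bound and (\ref{stray}), with weights $\gamma/4$ and $1-\gamma/4$. The probability is at most
\[
P_0\exp\big[-(1+\gamma/2)H|\St|-cdNL^{1/8}\big]\ .
\]
The core marks fall within $K/\sqrt d$ of $\delta_0$ with probability at most $(h^d/\kappa_d)^{|\CC|}e^{CdN\log L}$.
Since $L^{1/8}\gg\log L$, Eq.~(\ref{unit}) shows that the product is bounded by the right-hand side of (\ref{close}).

{\it Second case: no pair satisfies (\ref{spread}).} Let $y$ be the lexicographically first packing around $r$, which does not depend on $r'$.
Let $y'$ be any packing around $r'$. For some $j\in\CC$ we have $\sum_{i\in\CC}|w_i-w_j|_1\le2NL^{-7/8}$.
Rounding $w_j$ to a point $w_0\in\mathcal N$ gives
\[
\sum_{i\in\CC}|w_i-w_0|_1\le3NL^{-7/8}=3dNhL^{-1/8}\ .
\]
Round each coordinate of each $w_i-w_0$ to the nearest multiple of $h'=hL^{-1/16}$. The resulting integer vector has $\ell^1$ norm at most
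$m=\lceil6dNL^{-1/16}\rceil$. There are at most $2^m\binom{dN+m}{m}=e^{o(dN)}$ such vectors.
So there is a deterministic list of $e^{o(dN)}$ vectors $\Delta$, one of which satisfies $|w_i-\Delta_i|_\infty\le h'/2$ for all $i\in\CC$.

Fix $\Delta$, the map $\pi$ on $\CC$, and the reference points of $\St$. The last inequality has two consequences.
First, for $i\in\CC$ the point $y_i'$ lies in the cube of side $2h$ centered at $r_{\pi(i)}+\Delta_i$.
So $T_Q$ occurs, for a $Q$ that depends neither on the shifts nor on the $r_i'$ with $i\in\CC$.
Second, each such $r_i'$ lies in the cube of side $h+h'$ centered at $y_{\pi(i)}+\Delta_i$.
So for given shifts these $r_i'$ range over a volume at most $h^{d|\CC|}e^{o(dN)}$.

We integrate first over these $r_i'$, then over the shifts, and last over $\pi$ and the reference points of $\St$.
The probability density of the core reference points, summed over $\pi$, is at most $(e^{o(d)}/\kappa_d)^{|\CC|}$.
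After the sum over $\Delta$, this case contributes at most
\[
(h^d/\kappa_d)^{|\CC|}\,e^{o(dN)}\,\sup_Q\PP(T_Q)\le P_0\,(h^d/\kappa_d)^N\,e^{o(dN)}\ ,
\]
by (\ref{stray}) and (\ref{unit}). This proves (\ref{close}), and hence (\ref{goal}).

\subsection*{Concentration}

Let $N'=\rho V\ge N$ be the total number of spheres, and let $X$ be the largest number of them that can be packed.
By (\ref{goal}), $\PP(X\ge N')\ge e^{-2N/d^8}/C_d$. Order the cells, and regard the shifts between a cell and all earlier cells as one
variable. These variables are independent. Changing one of them changes $X$ by at most one. The inequality $X\ge b$ is certified by the $b$
variables of the occupied cells. Under these conditions Talagrand's inequality~\cite{AS} states that
\[
\PP(X\le b-s\sqrt b)\ \PP(X\ge b)\le e^{-s^2/4}\ .
\]
With $b=N'$ and $s=\sqrt{N'}/d$ we find
\[
\PP\big(X\le N'(1-1/d)\big)\le C_d\exp\big[2N/d^8-N'/(4d^2)\big]\to0\ .
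\]
So with high probability all but $N'/d$ spheres can be packed. Removing $O(N'/d)$ further spheres restores the composition.
This lowers $t$ by $O(L/d)<\epsilon/2$, and completes the proof of Theorem~1.

Finally, consider a non-generic mixture. The upper bound holds with any minimizing $k$, because its proof did not use uniqueness.
For the lower bound, take a generic composition $x'$ close to $x$. A packing of composition $x'$ and density $\rho'$ contains one of composition $x$
and density $\rho'\min_\mu x_\mu'/x_\mu$. Since $\Phi$ is continuous, close packing occurs at $\fh=[\Phi+o(1)]\log d$ for every mixture.

\end{widetext}

\end{document}
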